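# The accuracy of variational methods for nonlinear assignment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deterministic annealing for assignment problems can be based on a proper variational free energy, which involves permanents, or on the SoftAssign free energy, which is cheap but does not derive from a trial distribution.

We determine the worst-case error of the former for quadratic costs. For $N$ objects, each coupled to at most $d$ others with strength at most $a$, it is of order $TN(a\sqrt d/T)^{2/3}$, up to a factor $(\log N)^{2/3}$, over a wide range of linear terms. This exceeds the error possible for Ising spins. A weaker bound holds for completely arbitrary linear terms.

We also show that an explicit correction turns the SoftAssign free energy into a variational upper bound, free of permanents, and that the order of the correction cannot be reduced.

PACS number(s): 05.10.-a, 75.10.Hk

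## I. INTRODUCTION

The variational principle of statistical mechanics is a standard source of optimization heuristics. The Boltzmann distribution of the cost is replaced by the best member of a simple family, and the temperature is lowered until one state remains. For Ising and Potts spins the family consists of product distributions, and the result is mean field (MF) annealing.

Jönsson and Söderberg [1] examined this scheme for assignments of $N$ rows to $N$ columns. They identified the counterpart of the MF approximation, a trial cost linear in the assignment matrix, whose averages are ratios of permanents. Finding it too expensive, they turned to SoftAssign [2], and pointed out that its free energy is not a variational one. Two questions remained. How close is the proper variational free energy to the true one? And does the SoftAssign free energy bound anything?

Permanents have since become a lesser obstacle. In polynomial time they can be approximated to any fixed relative accuracy by randomized methods [3], and within a factor $(1+\epsilon)^N$ deterministically [4,5]. These results concern linear costs, and do not settle either question.

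For spins, the first question has been studied in depth [6–9]. Take $N$ Ising spins, each coupled to at most $d$ others with strength at most $a$, and put $x=a\sqrt d/T$. Jain, Koehler and Risteski [7] bounded the MF error by $3TNx^{2/3}$, and Augeri's bound [9] improves this to $O(TNx)$. Such results compare the system with product distributions. They do not carry over to assignments, where independence of the rows leaves only a single state.

For permutations, limiting variational formulas are known when the cost approaches a continuous functional as $N\to\infty$ [10,11], with finer asymptotics in the linear case [12]. At $T=0$, Arora, Frieze and Kaplan [13] showed how to round doubly stochastic matrices for dense quadratic assignment. We know of no earlier bound on the error of the linear Ansatz for general quadratic costs at finite $N$ and $T$.

Here we answer both questions. The exponent $2/3$, which can be improved for Ising spins, turns out to be the true one for assignments.

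Several tools are borrowed. Decorrelation by pinning is taken from [14,7], and the use of a high-temperature spin glass as a hard case follows [7]. Partial assignments with a uniform vacancy probability, and the bound on their weights, appear in Dong and Jain [4], building on [15,16]. The recursion in the Appendix is of the kind used in [17,18]. Recursive cutting into expanders is standard [19] and has been applied to permanents [20], and alternating random walks were used to find matchings in [21]. What we add is a way to pass from the Boltzmann distribution to the linear family while controlling energy and entropy together, a repair step that stays exactly within that family, and a matching lower bound.

The plan is as follows. Sec. II fixes the notation and states the results. Sec. III treats pinning, and Sec. IV partial assignments. The upper bounds for the proper variational method are derived in Sec. V, and those for SoftAssign in Sec. VI. In Sec. VII the bounds are tested on two examples that can be analyzed by hand. Sec. VIII concludes.

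## II. THE VARIATIONAL APPROACH – NOTATION AND RESULTS

### A. Notation

An assignment is described by its matrix $s$, by its set of pairs $ij$, or by the column $\sigma(i)$ of each row $i$. As in [1], the cost is

$$H(s)=Q(s)+B\cdot s,\qquad Q(s)=\tfrac12\sum_{ijkl}A_{ijkl}s_{ij}s_{kl},\qquad B\cdot s=\sum_{ij}B_{ij}s_{ij},\tag{1}$$

where $A_{ijkl}=A_{klij}$ vanishes for $i=k$ or $j=l$. The same formula defines $H$ for fractional arguments, with no stabilizing term.

Rows $i$ and $k$ are *coupled* if some $A_{ijkl}\ne0$. Throughout, $|A_{ijkl}|\le a$ with $a>0$, and each row is coupled to at most $d$ others, where $2\le d\le N$ and $N\ge3$. Thus $|Q|\le adN/2$ on non-negative matrices with row sums at most one. Filling an empty row changes $Q$ by at most $ad$, and reassigning a row changes it by at most $2ad$. We put

$$x=\frac{a\sqrt d}{T},\qquad z=x^2+\frac aT\log N.\tag{2}$$

The free energy of a distribution $p$ with entropy $S(p)$ is

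$$\mathcal F(p)=\langle H\rangle_p-TS(p).\tag{3}$$

Its minimum is the true free energy $F$, attained by the Boltzmann distribution $\mu$. We call $p$ *linear* if

$$p(s)\propto\prod_{ij\in s}M_{ij}\tag{4}$$

for a non-negative matrix $M$ with positive permanent. The infimum of $\mathcal F$ over linear distributions is the proper variational free energy $F_V\ge F$ of [1]. There $M_{ij}=e^{-c_{ij}/T}$ is positive, but by continuity allowing zeros does not change the infimum. Conditioning a linear distribution on the presence of given pairs, called *pinning*, leaves it linear.

Finally, the SoftAssign free energy of a doubly stochastic matrix $v$ is

$$F_{SA}(v)=H(v)+T\sum_{ij}v_{ij}\log v_{ij}.\tag{5}$$

### B. Results

**Result 1 (bounded linear term).** *If $0\le B_{ij}\le b$, then*

$$F_V-F\le 2TN(x\log N)^{2/3}+R,\tag{6}$$

*where*

$$R=3N\sqrt{a\kappa}+2T,\qquad \kappa=b+2ad+3T\log N.\tag{7}$$

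*In the range*

$$12\,d^{-3/2}\le x\le1,\qquad 4T\log N\le b\le 4T\,x^{1/3}\sqrt d\,\log N,\tag{8}$$

*the worst case over all costs with the given $N,d,a,b$ satisfies*

$$\frac1{60}\,TNx^{2/3}\;\le\;\sup_H\,(F_V-F)\;\le\;12\,TN(x\log N)^{2/3}.\tag{9}$$

*The lower bound also holds for all larger $b$.*

For dense couplings, $d=N$ and $a=T/N$, the worst error is thus $TN^{2/3}$ up to logarithms. For Ising spins it is $O(TN^{1/2})$.

**Result 2 (arbitrary linear term).** *For every $B$,*

$$F_V-F\le 33\,TN\,z^{1/5}(\log N)^{7/5}+3T.\tag{10}$$

*Entries $B_{ij}=+\infty$ are allowed, provided some assignment has finite cost.*

Hence the error is $o(TN)$ whenever $x\log^8N\to0$, whatever $B$ may be. By (9) it can be of order $TN$ at $x=1$. Systems of several assignments are covered as well, by forbidding the pairs that would mix them.

**Result 3 (SoftAssign).** *If $0\le B_{ij}\le b$, then for every doubly stochastic $v$*

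$$F\le F_V\le F_{SA}(v)+TN+R.\tag{11}$$

*Conversely, for any $B$,*

$$\min_v F_{SA}(v)\le F+2TN(x\log N)^{2/3}.\tag{12}$$

### C. Three elementary facts

If $Y$ is a function of $s$, and $p^Y$ is the conditional distribution given $Y$, the chain rule for entropy gives

$$\mathbb E\,\mathcal F(p^Y)=\mathcal F(p)+TS(Y).\tag{13}$$

Revealing $Y$ therefore costs $T$ times its entropy.

If $Y$ is a random subset of a set with $n$ elements, comparison with the weights $e^{-\lambda|Y|}$ gives

$$S(Y)\le\lambda\,\mathbb E|Y|+ne^{-\lambda}.\tag{14}$$

Lastly, if $p$ has mean $v$, then

$$\langle H\rangle_p-H(v)=\tfrac12\sum_{ijkl}A_{ijkl}\langle s_{ij}s_{kl}\rangle_c,\tag{15}$$

where $\langle\cdot\rangle_c$ is the connected correlation.

## III. DECORRELATION BY PINNING

We begin with the step that assignments share with Potts systems [14,7]. Let $p$ be any distribution on assignments. Choose rows $i,i_1,i_2,\dots$ independently and uniformly, and let $h_t$ be the average conditional entropy of $\sigma(i)$ given $\sigma(i_1),\dots,\sigma(i_t)$.

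The difference $h_t-h_{t+1}$ is the average conditional mutual information between two random rows. Since $0\le h_t\le\log N$, one of the first $m$ differences is at most $(\log N)/m$.

Take $m=\lceil\theta N\rceil$ with $\theta>0$. There is then a set of at most $\theta N$ rows, with columns $Y$, such that the mutual informations $I^Y_{ik}$ between $\sigma(i)$ and $\sigma(k)$ under $p^Y$ satisfy

$$\sum_{ik}\mathbb E\,I^Y_{ik}\le\frac{N\log N}{\theta}.\tag{16}$$

Pinsker's inequality gives $\sum_{jl}|\langle s_{ij}s_{kl}\rangle_c|\le(2I^Y_{ik})^{1/2}$ under $p^Y$. At most $Nd$ ordered pairs of rows are coupled. With $v^Y$ the mean of $p^Y$, eq. (15) and the Cauchy–Schwarz inequality yield

$$\mathbb E\left|\langle H\rangle_{p^Y}-H(v^Y)\right|\le\frac a2\sqrt{Nd}\,\sqrt{\frac{2N\log N}\theta}=TNx\sqrt{\frac{\log N}{2\theta}}.$$

Moreover, $S(Y)\le\theta N\log N$. Choosing $\theta=x^{2/3}(\log N)^{-1/3}$ and using (13), we obtain

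$$\mathbb E\left[H(v^Y)-TS(p^Y)\right]\le\mathcal F(p)+2TN(x\log N)^{2/3}.\tag{17}$$

## IV. PARTIAL ASSIGNMENTS – GENERAL DISCUSSION

For Potts spins one would now replace $p^Y$ by the product of its marginals, and be done. The obvious substitute is the linear distribution with the same mean, but we have no control over its correlations. Indeed, an $M$ supported on one long cycle correlates all rows perfectly. We therefore allow a small fraction of the rows and columns to be vacant.

Let $p$ be a distribution on assignments with mean $v$, and let $0<\epsilon\le3/4$. Let $G$ be the bipartite graph of pairs with $v_{ij}>0$. The convex hull of the partial assignments in $G$ consists of the non-negative matrices on $G$ with row and column sums at most one, and $(1-\epsilon)v$ is an interior point.

The distribution of maximal entropy with mean $(1-\epsilon)v$ therefore has the exponential form [22]

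$$\pi(s)\propto\prod_{ij\in s}M_{ij},\qquad s\text{ a partial assignment in }G,\tag{18}$$

with $M_{ij}>0$ on $G$. This is a monomer–dimer system in which every row and column is vacant with probability $\epsilon$.

*Entropy.* Draw an assignment from $p$ and delete each pair independently with probability $\epsilon$. The result has mean $(1-\epsilon)v$, so its entropy is at most $S(\pi)$. Specifying the deleted pairs takes at most $\log N$ for each vacant row. Hence

$$S(\pi)\ge S(p)-\epsilon N\log N.\tag{19}$$

*Energy.* It is shown in the Appendix that, under $\pi$,

$$\sum_{ijkl}\left|\langle s_{ij}s_{kl}\rangle_c\right|\le\frac{4N}\epsilon.\tag{20}$$

Since $H((1-\epsilon)v)=H(v)-\epsilon B\cdot v-(2\epsilon-\epsilon^2)Q(v)$, eq. (15) gives

$$\langle H\rangle_\pi\le H(v)-\epsilon B\cdot v+\epsilon adN+\frac{2aN}\epsilon.$$

*Vacancies.* Let $U$ be the set of vacant rows and columns. It contains the same number $K$ of each, with $\mathbb EK=\epsilon N$. By (14) with $\lambda=\log N$, we have $S(U)\le2\epsilon N\log N+2$. Together with (13) and (19), this gives

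$$\mathbb E\,\mathcal F(\pi^U)\le H(v)-TS(p)-\epsilon B\cdot v+\frac{2aN}\epsilon+\epsilon N(ad+3T\log N)+2T.\tag{21}$$

Given $U$, the distribution $\pi^U$ is linear on the occupied rows and columns. It remains to fill the vacancies without losing that property.

## V. ACCURACY OF THE PROPER VARIATIONAL METHOD

### A. Bounded linear term

Let $0\le B_{ij}\le b$. Match the vacant rows to the vacant columns by a fixed rule that depends only on $U$. This turns $\pi^U$ into a linear distribution on complete assignments with the same entropy. The energy rises by at most $K(b+ad)$.

An average of free energies of linear distributions is at least $F_V$. By (21),

$$F_V\le H(v)-TS(p)+\frac{2aN}\epsilon+\epsilon N\kappa+2T.$$

The choice $\epsilon=\sqrt{2a/\kappa}\le d^{-1/2}<3/4$ gives

$$F_V\le H(v)-TS(p)+R\qquad\text{for every }p\text{ with mean }v.\tag{22}$$

Applying this to each $\mu^Y$ and using (17) proves (6).

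In the range (8) we have $ab\le4T^2x^{4/3}\log N$. Also $2a^2d\le2T^2x^{4/3}$ and $3aT\log N\le3ab/4$. Thus $a\kappa\le9T^2x^{4/3}\log N$. Since $Nx^{2/3}\ge2$, we find $R\le10\,TNx^{2/3}\sqrt{\log N}$, and the upper bound in (9) follows.

### B. Arbitrary linear term

For general $B$ the pairs added above may be very expensive, or forbidden. We will remove them along alternating cycles, after cutting the system into pieces in which such cycles are short.

A distribution concentrated on a ground state is linear, so $F_V-F\le TN\log N$ always. We may therefore assume $z\le1$. Put

$$\kappa_0=ad+T\log N,\qquad\phi=z^{1/5}(\log N)^{-3/5},\qquad\beta=\frac{\kappa_0}\phi,\qquad L=\left\lceil\frac{4\log N}{\phi^2}\right\rceil.$$

Note that $\phi<1$ and $a\kappa_0=T^2z$.

#### 1. Removing expensive pairs

Adding row and column constants to $B$ does not affect $F_V-F$. As in the Hungarian method [23], we choose them so that $B\ge0$, with $B=0$ on some assignment $s_0$. Then $F\le H(s_0)\le adN/2$, and

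$$\langle B\cdot s\rangle_\mu=F+TS(\mu)-\langle Q\rangle_\mu\le N\kappa_0.$$

On average, an assignment drawn from $\mu$ thus contains at most $\phi N$ pairs with $B_{ij}>\beta$. We reveal which they are. By (14) with $\lambda=4\log N$, the entropy revealed is at most $4\phi N\log N+N^{-2}$.

#### 2. Cutting into expanders

Let $w$ be the mean of the current conditional distribution. Call the connected components of its support graph *blocks*. Each block has equally many rows and columns, and $w$ is doubly stochastic on it.

For a set $X$ of vertices, let $w(\partial X)$ be the total weight of the pairs with exactly one end in $X$. Suppose that some $X$, containing at most half the vertices of a block, satisfies

$$w(\partial X)<\phi|X|.\tag{23}$$

We then reveal which pairs of $\partial X$ are present, update $w$, and repeat. By (14), the step reveals an entropy of at most $4\phi|X|\log N+N^{-2}$.

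A set satisfying (23) has $|X|\ge2$. After the step, each pair of $\partial X$ is either absent or a block by itself. Every vertex of $X$ is thus left in a block of at most $|X|$ vertices, and so of at most half the previous size.

A vertex therefore belongs to at most $\log_2N$ of the sets $X$. There are fewer than $N$ steps, since each increases the number of blocks. The total entropy revealed, including that of the previous subsection, is at most $16\phi N\log^2N+1$.

We keep the final matrix $w$ fixed from now on. It has two useful properties.

1. In a block with at least two rows, every pair with $w_{ij}>0$ has $B_{ij}\le\beta$.
2. In such a block, the second largest singular value of $w$ is at most $1-\phi^2/2$.

The first holds because each expensive pair that is present forms a block by itself. For the second, the random walk on the block with transition probabilities $w$ has conductance at least $\phi$. Cheeger's inequality [24] bounds its second largest eigenvalue by $1-\phi^2/2$, and its eigenvalues are plus and minus the singular values of $w$.

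Next we pin rows as in Sec. III. This gives a random conditional distribution $p$, whose mean $v$ vanishes wherever $w$ does. By (13) and (17),

$$\mathbb E\left[H(v)-TS(p)\right]\le F+T(16\phi N\log^2N+1)+2TN(x\log N)^{2/3}.\tag{24}$$

#### 3. Repair within the linear family

Fix $w$ and $p$, draw a partial assignment $s$ from the distribution $\pi$ of Sec. IV, and record $U$. Each block has equally many vacant rows and columns. We match these within the blocks by a fixed rule, and obtain an assignment $\sigma$.

Call a pair *bad* if $w_{ij}=0$. The bad pairs of $\sigma$ are among the $K$ added ones, so they are known from the record. We remove them in rounds, maintaining the property that the distribution of $\sigma$, given the record, is linear.

Let $i$ be the first row with a bad pair. It lies in a block with $n\ge2$ rows. For rows $k,k'$ of this block put $P_{kk'}=w_{k,\sigma(k')}$.

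The matrix $P$ is the block of $w$ with its columns permuted. *Whatever $\sigma$ is*, it is doubly stochastic and has the same singular values as that block. Therefore

$$\left|(P^L)_{ii}-\frac1n\right|\le\left(1-\frac{\phi^2}2\right)^L\le\frac1{N^2}.\tag{25}$$

We select a closed walk $i=i_0,i_1,\dots,i_L=i$ with probability

$$\frac n{1+1/N}\prod_{t=1}^Lw_{i_{t-1},\sigma(i_t)}.\tag{26}$$

By (25), these probabilities add up to a number between $1-2/N$ and $1$. With the remaining probability the round *fails*.

On success, we record the sequence of pairs $(i_t,\sigma(i_t))$. By (26), the probability of a given sequence, as a function of $\sigma$, is a constant times the indicator that $\sigma$ contains its pairs. Conditioning on the sequence is thus exactly a pinning, and the distribution remains linear.

Erasing the loops of the walk leaves a simple cycle through $i$. For each step $k\to k'$ of this cycle, we reassign $k$ to the old column of $k'$. All the new pairs have $w>0$, so the bad pair of row $i$ disappears and none is created. Only pinned rows are changed, in a way fixed by the record, so linearity is preserved.

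On failure, we record all of $s$, replace $\sigma$ by $s_0$, and stop. The resulting distribution is again linear.

There are at most $K$ rounds. The probability of a failure is therefore at most $(2/N)\,\mathbb EK=2\epsilon$.

#### 4. The cost of the repair

*Entropy.* Given the full record, $s$ and the final assignment determine each other. The mean entropy lost relative to $\pi^U$ is hence at most the entropy of the record given $U$.

A round has at most $N^{2L}$ outcomes, and a failure reveals at most a further $N\log N$. The mean loss is at most $\epsilon N(2L+2)\log N$.

*Energy.* Without a failure, the final assignment differs from $s$ in at most $K(L+1)$ rows, and all its pairs have $w>0$. Each of these rows changes $Q$ by at most $2ad$. If it lies in a block with at least two rows, it raises the linear cost by at most $\beta$.

In a block with one row, the only pair is restored when missing. The mean linear cost of all such restorations is at most $\epsilon B\cdot v$, which cancels the corresponding term in (21). After a failure, the energy has risen by at most $H(s_0)-H(s)\le adN$.

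Adding these contributions to (21) gives

$$F_V\le H(v)-TS(p)+\frac{2aN}\epsilon+\epsilon N\left[(2L+5)\kappa_0+(L+1)\beta\right]+2T.\tag{27}$$

Since $\kappa_0\le\beta$ and $5\le L\le5\phi^{-2}\log N$, the bracket is at most $\Gamma=25\kappa_0\phi^{-3}\log N$. With $\epsilon=\sqrt{2a/\Gamma}<3/4$, the two terms containing $\epsilon$ add up to at most

$$3N\sqrt{a\Gamma}=15\,TN\,\phi^{-3/2}\sqrt{z\log N}=15\,TN\,z^{1/5}(\log N)^{7/5}.$$

We now average (27) and insert (24). There $\phi\log^2N=z^{1/5}(\log N)^{7/5}$, which is at least $(x\log N)^{2/3}$ because $x^2\le z\le1$. The constants add up to $15+16+2=33$, and (10) follows.

## VI. SOFTASSIGN AS A VARIATIONAL METHOD

Let $S^*(v)$ be the largest entropy of a distribution on assignments with mean $v$. Convex duality [22] gives

$$S^*(v)=\inf_{M>0}\Big[\log\operatorname{per}M-\sum_{ij}v_{ij}\log M_{ij}\Big].$$

Gurvits [25], using an inequality of Schrijver, proved that for every positive $M$ and doubly stochastic $v$,

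$$\log\operatorname{per}M\ge\sum_{ij}\left[v_{ij}\log\frac{M_{ij}}{v_{ij}}+(1-v_{ij})\log(1-v_{ij})\right].$$

Using the distribution of entropy $S^*(v)$ in (22), we obtain

$$F_V\le F_{SA}(v)-T\sum_{ij}(1-v_{ij})\log(1-v_{ij})+R.\tag{28}$$

Since $-(1-u)\log(1-u)\le u$, this implies (11).

For the converse, the entropy of an assignment is at most the sum of the entropies of its rows. Thus $F_{SA}(v^Y)\le H(v^Y)-TS(\mu^Y)$, and (17) gives (12).

It remains true that $F_{SA}(v)$ is not itself the free energy of a trial distribution. However, every doubly stochastic $v$, in particular every SoftAssign iterate, certifies through (28) that a linear trial distribution at least that good exists. No permanent has to be evaluated.

In the range (8), with $x\log N\to0$, the minimum of $F_{SA}$ locates $F$ within an interval of width $(1+o(1))TN$. This width is necessary, since for $H=0$

$$F-\min_vF_{SA}(v)=T(N\log N-\log N!)=TN-O(T\log N).$$

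## VII. TESTS ON SIMPLE EXAMPLES

Both examples are built from *rings*. Label rows and columns alike, and let a ring be a set of $\ell\ge2$ labels with a cyclic successor map $i\mapsto i'$. Different rings are disjoint.

The pairs $ii$ and $ii'$ of a ring are *free*, meaning that $B=0$ on them. For a label in no ring, only $ii$ is free. All other pairs have $B=b$.

The free pairs of a ring form a cycle of length $2\ell$, which has exactly two perfect matchings. With $u_i=s_{ii}-s_{ii'}$, these have $u_i=+1$ and $u_i=-1$ throughout. A ring thus acts as one Ising spin spread over $\ell$ rows, with magnetization $m=\ell^{-1}\sum_iu_i\in[-1,1]$.

### A. A spin glass of rings

We prove the lower bound in (9). Assume $12d^{-3/2}\le x\le1$ and $b\ge4T\log N$, and take

$$\ell=\left\lceil(2/x)^{2/3}\right\rceil,\qquad\text{so that}\qquad2\le\ell\le2.6\,x^{-2/3}\le d/2.$$

Let $D$ be the largest power of two with $2D\ell\le d$, so that $D>d/(4\ell)$. Form as many clusters of $2D$ rings as possible. The total number $n$ of rings is then at least $N/(2\ell)$.

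In each cluster, let $\mathbf m$ and $\mathbf m'$ be the vectors of magnetizations of the first and last $D$ rings. With $W$ a $D\times D$ Hadamard matrix, put

$$Q(s)=-\frac T{\sqrt D}\sum_{\rm clusters}\mathbf m^\top W\mathbf m'.\tag{29}$$

Each row is coupled to at most $D\ell\le d$ others. The nonzero couplings have size

$$\frac T{\sqrt D\,\ell^2}\le\frac{2T}{\sqrt d\,\ell^{3/2}}\le a,$$

as required.

*The true free energy.* Keep only the $2^n$ states that use free pairs alone. Summing over $\mathbf m'$, each cluster contributes the factor $2^{2D}\,\mathbb E\prod_q\cosh g_q$, where $\mathbf g=W^\top\mathbf m/\sqrt D$ and $\mathbf m$ is uniform on $\{\pm1\}^D$.

We have $\mathbb Eg_q^2=1$ and $\mathbb Eg_q^4\le3$. Jensen's inequality and $\log\cosh g\ge g^2/2-g^4/12$ show that the factor is at least $2^{2D}e^{D/4}$. Hence

$$F\le-Tn\left(\log2+\tfrac18\right).\tag{30}$$

*The variational free energy.* Let $p$ be any linear distribution, and let $Y$ be the set of non-free pairs present. If $Y$ meets a row or column of a ring, what remains of that ring is a union of paths, so its state is determined by $Y$. By (4), the other rings are independent two-state variables given $Y$.

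Let $\bar m_r$ be the conditional mean magnetization of ring $r$. Since $W/\sqrt D$ is orthogonal,

$$\langle Q\rangle_{p^Y}\ge-\frac T2\sum_r\bar m_r^2.$$

A two-state ring has entropy at most $\log2-\bar m_r^2/2$. The same bound holds for a determined ring, because $\log2>1/2$. Thus $\mathcal F(p^Y)\ge b|Y|-Tn\log2$.

By (13), and (14) with $\lambda=4\log N\le b/T$, it follows that

$$F_V\ge-Tn\log2-\frac T{N^2}.\tag{31}$$

Here $n\ge2$ and $N\ge4$, so (30) and (31) give

$$F_V-F\ge\frac{3Tn}{32}\ge\frac{3TN}{64\,\ell}\ge\frac1{60}\,TNx^{2/3}.$$

This completes the proof of Result 1. The example also explains the difference from Ising systems. The assignment constraints bind $\ell$ rows into one spin at no cost in $A$, and so magnify the couplings by a factor $\ell^2$.

### B. Rings that mislead SoftAssign

Let $\ell\le d$ divide $N$, split all labels into rings, and put $b=a\ell^2/2$. Take

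$$Q(s)=\frac a2\sum_{\rm rings}\;\sum_{i\ne k}u_iu_k,$$

where $i$ and $k$ run over the ring. Products of two entries in the same column vanish on assignments, and are dropped.

A ring whose rows use only free pairs costs $a\ell(\ell-1)/2$. Any other ring costs at least $b-a\ell/2$, which is the same. Every assignment therefore has $H\ge aN(\ell-1)/2$.

On the other hand, the matrix with $v_{ij}=1/2$ on all free pairs has $H(v)=aN/4$. Consequently

$$F-\min_vF_{SA}(v)\ge\frac{aN(2\ell-3)}4-TN\log N.\tag{32}$$

For $\ell\ge\sqrt{2d}$ and $T\to0$, the right-hand side tends to at least $aN\ell/8$, while $R$ tends to at most $4aN\ell$. The term $R$ in (11) is thus also of the right order.

The example separates the two methods. With $\ell=d=N$ and $T=aN^{3/4}$, SoftAssign errs by at least $(\tfrac12-o(1))TN^{5/4}$. By Result 2, the proper variational error is $o(TN)$.

## VIII. CONCLUSIONS

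We have turned the variational approach of [1] into a quantitative theory for quadratic assignment. Its accuracy is governed by $x=a\sqrt d/T$, and in the range (8) its worst-case error is $TNx^{2/3}$ up to a factor $O((\log N)^{2/3})$. Assignments are thereby provably less well described by their MF theory than Ising spins.

For arbitrary linear terms the error is still $o(TN)$ once $x$ is below an inverse power of $\log N$. Here our bounds do not match. For $T\le ad$, and up to logarithms, the worst error lies between $TNx^{2/3}$ and $TNx^{2/5}$.

The SoftAssign free energy becomes a variational bound when $TN+R$ is added, and neither term can be reduced in order. Unlike the proper variational free energy, it can fail badly when the linear term is large.

These statements concern values of free energies. They do not assert that an annealing run finds the variational minimum. Nor are they informative at low temperature for small $d$, as in the travelling salesman problem.

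## APPENDIX: CORRELATIONS IN THE MONOMER–DIMER SYSTEM

We prove (20). For an induced subgraph $G'$ of $G$, let $Z(G')$ and $\langle\cdot\rangle_{G'}$ refer to the weights (18) restricted to $G'$. Let $q_{G'}(\alpha)=Z(G'-\alpha)/Z(G')$ be the probability that the vertex $\alpha$ is vacant. Summing over the partners $\gamma$ of $\alpha$ gives

$$q_{G'}(\alpha)=\frac1{1+r},\qquad r=\sum_\gamma M_{\alpha\gamma}\,q_{G'-\alpha}(\gamma).\tag{A1}$$

### 1. The weights are bounded

Deleting a column $j$ cannot decrease $q$ at a row, and cannot increase it at another column [15]. This follows from (A1) by induction on the number of vertices. For a row, the sum $r$ loses its term $\gamma=j$, and by induction the remaining terms do not increase. For a column, by induction no term of $r$ decreases.

Since $q_G=\epsilon$ at every vertex,

$$(1-\epsilon)v_{ij}=M_{ij}\,q_G(j)\,q_{G-j}(i)\ge\epsilon^2M_{ij}.$$

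Hence, in $G$ and in all its subgraphs,

$$\sum_\gamma M_{\alpha\gamma}\le\epsilon^{-2}.\tag{A2}$$

### 2. The effect of deleting a vertex

Let $\Delta(G',\alpha)=\|\langle s\rangle_{G'}-\langle s\rangle_{G'-\alpha}\|_1$, where the norm is the sum of the absolute entries. Let $\Delta$ be its maximum over all $G'$ and $\alpha$.

Write $q=q_{G'}(\alpha)$ and $q_\gamma=q_{G'-\alpha}(\gamma)$. The vertex $\alpha$ is matched to $\gamma$ with probability $p_\gamma=qM_{\alpha\gamma}q_\gamma$. Conditioning on its partner gives

$$\Delta(G',\alpha)\le\sum_\gamma p_\gamma\left[1+\Delta(G'-\alpha,\gamma)\right]\le(1-q)(1+\Delta).$$

Applying the last bound to each $\Delta(G'-\alpha,\gamma)$ in the middle expression, we find

$$\Delta(G',\alpha)\le1+\rho(1+\Delta),\qquad\rho=\sum_\gamma p_\gamma(1-q_\gamma).\tag{A3}$$

By the Cauchy–Schwarz inequality and (A2), $\sum_\gamma M_{\alpha\gamma}q_\gamma^2\ge\epsilon^2r^2$. For $\epsilon\le3/4$ this gives

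$$1-\rho\ge\frac{1+\epsilon^2r^2}{1+r}\ge\frac{3/4+\epsilon r}{1+r}\ge\epsilon.$$

Thus (A3) implies $\Delta\le2/\epsilon-1$.

Conditioning on $s_{ij}=1$ fixes one entry and deletes the two vertices $i$ and $j$. Therefore

$$\sum_{kl}\left|\langle s_{ij}s_{kl}\rangle_c\right|\le\langle s_{ij}\rangle(1+2\Delta)\le\frac4\epsilon\,\langle s_{ij}\rangle.$$

Summing over $i$ and $j$ gives (20).
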